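\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circ}{\mathbb{T}}
\DeclareMathOperator{\mes}{mes}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Elementary summation of lacunary series\\ and nonmeasurability of their sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Lyubich's theorem on the series
$\sum\theta(q^nt)$, which confirms Kolmogorov's conjecture that a
nonmeasurable function can be obtained by summing a divergent series.
The sum is defined as a generalized limit of the Abel means. Its
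nonmeasurability is read off from one Fourier coefficient of its increment
under a small translation. Neither the pointwise ergodic theorem nor any
inequality for lacunary series is used.
\end{abstract}

\section{Introduction and a summation method}
\label{sec:1}

Kolmogorov \cite{kolmogorov} announced in 1925 that a summation of the series
$\sum\sin 3^nt$, subject only to the natural algebraic rules (cf.\
\cite{hardy}, Section 1.3), would produce a nonmeasurable function. Zygmund
(\cite{zygmund}, Ch.~5, Problem 26) established the corresponding fact for
$\sum\cos 2^nt$. Lyubich (\cite{lyubich08}, Theorem 4.8; see also
\cite{lyubich17}, Section 13) showed that such summations exist almost
everywhere (a.e.) for all series $\sum\theta(q^nt)$ with $\theta$ integrable
and of mean zero, and he proved nonmeasurability for a large class of
trigonometric polynomials $\theta$. Our purpose is to prove his theorem in
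full by simpler means. It is Theorem \ref{thm:main} below.

In \cite{lyubich08} the summability comes from an algebraic criterion, the
ergodicity of $t\mapsto qt$ and the Birkhoff--Khinchin theorem. The
nonmeasurability comes from a lemma of Schmidt, a verification of uniform
lacunarity, and Zygmund's lower bound for the measure of the set where a
lacunary sum is large. We need none of these. The summation is given by one
formula, and the nonmeasurability by one identity. Besides the elements of
Lebesgue integration and Fourier series (in particular, the density of
trigonometric polynomials in $L_1$), we use only the extension of linear
functionals from a subspace and Lusin's theorem. Related work is discussed in
Remarks \ref{rem:abel} and \ref{rem:livsic}.

We keep the terminology of \cite{lyubich08}, whose statements are cited by
their numbers in the arXiv version. A series is regarded as the sequence
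$x=(\xi_n)_{n\geq0}$ of its complex terms, and $Tx=(\xi_{n+1})_{n\geq0}$.

\begin{definition}
Let $L$ be a linear space of series with $TL\subset L$. A \emph{summation}
on $L$ is a linear map $\sigma:L\to\C$ such that
\begin{equation}
\label{eq:axiom}
\sigma(x)-\sigma(Tx)=\xi_0,\quad x\in L.
\end{equation}
A series $X(t)$ depending on a parameter $t$ is \emph{summable a.e.\ to}
$\psi(t)$ if there is one pair $(L,\sigma)$ such that $X(t)\in L$ and
$\sigma(X(t))=\psi(t)$ for almost all $t$.
\end{definition}

By means of a Hamel basis, extend the functional $\lim$ from the convergent
sequences to a linear functional $\Lambda$ on all complex sequences. No
continuity or shift invariance is required of $\Lambda$.

\begin{lemma}
\label{lem:abel}
Let $0<r_j<1$, $r_j\to1$. Let $L$ consist of all $x$ for which the series
\[
g_j(x)=\sum_{n=0}^\infty \xi_nr_j^n,\quad j\geq1,
\]
converge and $(1-r_j)g_j(x)\to0$. Then $TL\subset L$, and
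\begin{equation}
\label{eq:sigma}
\sigma(x)=\Lambda\bigl(g_1(x),g_2(x),\ldots\bigr)
\end{equation}
is a summation on $L$.
\end{lemma}

\begin{proof}
Both $L$ and $\sigma$ are clearly linear. The identity
$g_j(x)=\xi_0+r_jg_j(Tx)$ shows that $x\in L$ if and only if $Tx\in L$, and
that in this case
\[
g_j(x)-g_j(Tx)=\xi_0-(1-r_j)g_j(Tx)\to\xi_0 .
\]
Applying $\Lambda$ we get \eqref{eq:axiom}.
\end{proof}

\begin{remark}
\label{rem:abel}
Every Abel summable series belongs to $L$, and $\sigma$ assigns to it its Abel
sum. In particular, convergent series keep their usual sums. Formula
\eqref{eq:sigma} combines two classical devices, a generalized limit and a
generating function. They occur separately in Section 1 of \cite{lyubich08},
as the Banach and Euler summations.
\end{remark}

\section{Small translations}
\label{sec:2}

From now on $q\geq2$ is an integer. Functions are complex-valued and
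$2\pi$-periodic, so they are defined on $\Circ=\R/2\pi\Z$. The Lebesgue
measure is normalized by $\mes\Circ=1$, and
$\hat u(\nu)=\int_\Circ u(t)e^{-i\nu t}\,dt$. For every integer $m\geq1$ the
map $t\mapsto mt$ preserves the measure. Hence $u(mt)$ has the same $L_1$-norm
as $u$, and its Fourier coefficient at $m\nu$ is $\hat u(\nu)$.

By a \emph{solution} of the cohomological equation
\begin{equation}
\label{eq:ce}
\psi(t)-\psi(qt)=\theta(t)
\end{equation}
we mean any function on $\Circ$ which satisfies it a.e. A measurable solution
is not assumed integrable, so we cannot take its Fourier coefficients. We take
those of its increments instead.

\begin{lemma}
\label{lem:chain}
Let $\theta$ be a Lipschitz function. If \eqref{eq:ce} has a measurable
solution $\psi$ then
\begin{equation}
\label{eq:chain}
\sum_{k=0}^\infty\hat\theta(pq^k)=0\quad\text{for every integer $p$ not
divisible by $q$.}
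\end{equation}
\end{lemma}

\begin{proof}
Put $h_n=2\pi q^{-n}$ and $\Delta_nu(t)=u(t+h_n)-u(t)$. Applying $\Delta_n$ to
\eqref{eq:ce} we find that
$\Delta_n\psi(t)=\Delta_n\theta(t)+(\Delta_{n-1}\psi)(qt)$ a.e. Since
$\Delta_0\psi=0$ by periodicity, induction gives
\begin{equation}
\label{eq:incr}
\Delta_n\psi(t)=\sum_{k=1}^n(\Delta_k\theta)(q^{n-k}t)\quad\text{a.e.}
\end{equation}
Therefore $|\Delta_n\psi|\leq M$ a.e., where $M=C(h_1+h_2+\cdots)$ and $C$ is
a Lipschitz constant of $\theta$.

Let $\varepsilon>0$. By Lusin's theorem there is a compact $K\subset\Circ$ with
$\mes K>1-\varepsilon$ such that $\psi|K$ is continuous, hence uniformly
continuous. For large $n$ we have $|\Delta_n\psi|<\varepsilon$ on
$K\cap(K-h_n)$, and so $\|\Delta_n\psi\|_1\leq\varepsilon+2M\varepsilon$. Thus
$\|\Delta_n\psi\|_1\to0$.

Now take the Fourier coefficient of \eqref{eq:incr} at $pq^{n-1}$. The $k$-th
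summand contributes
\[
\widehat{\Delta_k\theta}(pq^{k-1})=(e^{2\pi ip/q}-1)\,\hat\theta(pq^{k-1}).
\]
Consequently,
\[
\bigl|e^{2\pi ip/q}-1\bigr|\cdot
\Bigl|\sum_{k=0}^{n-1}\hat\theta(pq^k)\Bigr|\leq\|\Delta_n\psi\|_1\to0 .
\]
The first factor is not zero, because $q$ does not divide $p$.
\end{proof}

\begin{example}
In Kolmogorov's case $q=3$, $\theta(t)=\sin t$, even the Fourier coefficient is
unnecessary. The first summand in \eqref{eq:incr} is
$\sqrt3\cos(3^{n-1}t+\pi/3)$, while the moduli of the others add up to at most
$h_2+h_3+\cdots=\pi/3$. Hence, for every solution $\psi$ and every $n\geq1$,
\[
|\psi(t+2\pi3^{-n})-\psi(t)|\geq\sqrt{3/2}-\pi/3>1/6
\]
on a set of measure $1/2$. By Lusin's theorem no measurable function behaves
in this way.
\end{example}

\begin{remark}
\label{rem:livsic}
The statement of Lemma \ref{lem:chain} is not new. Sums of Fourier coefficients
along the progressions $(pq^k)$ belong to the classical $L_2$-theory of
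\eqref{eq:ce}, see \cite{fortet}, \cite{kac}, \cite{ciesielski},
\cite{rochberg}; for measurable solutions see also \cite{fukuyama}. The
measurable case can be reduced to the integrable one by a regularity theorem
of Liv\v sic type \cite{livsic}. Such theorems hold for much more general maps.
They are proved, for instance, by martingale convergence and inverse branches
\cite{gouezel}, or by perturbation of transfer operators \cite{morris}. The
idea of combining the approximate continuity of $\psi$ with a geometric series
of increments of $\theta$ is borrowed from Liv\v sic theory. The economy here
is that the regularity theorem is bypassed: the translation by $h_n$ cancels
$\psi(q^nt)$ exactly, and we never have to show that $\psi$ is continuous,
bounded or integrable.
\end{remark}

\section{Lacunary series}
\label{sec:3}

We can now prove the theorem of \cite{lyubich08}.

\begin{theorem}
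\label{thm:main}
Let $q\geq2$ be an integer, and let $\theta\in L_1(\Circ)$, $\hat\theta(0)=0$.
\begin{enumerate}
\item The series $X(t)=(\theta(q^nt))_{n\geq0}$ is summable a.e.\ to some
function $\psi$. The summation can be chosen to extend Abel's method.
\item This function is a solution of \eqref{eq:ce}.
\item Suppose that $\theta$ is a nonzero trigonometric polynomial,
\[
\theta(t)=\sum_{j=1}^m(a_j\cos\nu_jt+b_j\sin\nu_jt),\quad
0<\nu_1<\cdots<\nu_m,
\]
and that no ratio of two distinct frequencies $\nu_j$ is a power of $q$. Then
\eqref{eq:ce} has no measurable solution. In particular, $\psi$ is
nonmeasurable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $u\in L_1(\Circ)$ and $0<r<1$ put
\[
P_ru(t)=(1-r)\sum_{n=0}^\infty r^nu(q^nt).
\]
All the functions $u(q^nt)$ have norm $\|u\|_1$, so this series converges
absolutely a.e., and $\|P_ru\|_1\leq\|u\|_1$. If $u(t)=e^{i\nu t}$ with
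$\nu\neq0$ then its terms are orthogonal, whence
\[
\|P_ru\|_1^2\leq\|P_ru\|_2^2=\frac{1-r}{1+r}\to0,\quad r\to1.
\]
As $\theta$ is an $L_1$-limit of linear combinations of these exponentials, we
obtain $\|P_r\theta\|_1\to0$. Choose $r_j\to1$ so that $P_{r_j}\theta\to0$
a.e., and take the corresponding $L$ and $\sigma$ from Lemma \ref{lem:abel}.
Since $(1-r_j)g_j(X(t))=P_{r_j}\theta(t)$, we have $X(t)\in L$ a.e. Set
$\psi(t)=\sigma(X(t))$ at these points and, say, $\psi(t)=0$ elsewhere.

(2) We have $TX(t)=X(qt)$, so \eqref{eq:axiom} turns into \eqref{eq:ce}
whenever $X(t)\in L$. This applies to any summation of $X$.

(3) Take $\nu$ with $\hat\theta(\nu)\neq0$. Then $\nu\neq0$, so $\nu=pq^l$
with $p$ not divisible by $q$. By the assumption on the frequencies,
$\hat\theta(pq^k)=0$ for all $k\neq l$. The sum in \eqref{eq:chain} is thus
$\hat\theta(\nu)\neq0$, and Lemma \ref{lem:chain} excludes measurable
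solutions.
\end{proof}

\begin{remark}
The conditions that $\theta\neq0$ in (3) and that solutions are periodic are
implicit in \cite{lyubich08}, and neither can be omitted. For instance, the
nonperiodic entire function $-\sum_{k\geq1}\sin3^{-k}t$ satisfies
$\psi(t)-\psi(3t)=\sin t$ on $\R$.
\end{remark}

\begin{remark}
The relation $\|P_r\theta\|_1\to0$ is an instance of the mean ergodic theorem
for Abel means, and we proved it by the usual density argument. The pointwise
ergodic theorem is avoided because Lemma \ref{lem:abel} allows an arbitrary
sequence $r_j\to1$.
\end{remark}

Finally, the same identity \eqref{eq:incr} yields the two supplements to the
theorem given in \cite{lyubich08} (Corollary 4.9 and Theorem 4.10).

\begin{cor}
Let $\theta$ be any trigonometric polynomial. Equation \eqref{eq:ce} has a
measurable solution if and only if $\hat\theta(0)=0$ and \eqref{eq:chain}
holds. Every such solution coincides a.e.\ with a trigonometric polynomial.
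\end{cor}

\begin{proof}
By Lemma \ref{lem:chain} we may assume \eqref{eq:chain} throughout. Put
\[
\hat\psi_0(0)=0,\qquad
\hat\psi_0(pq^n)=\sum_{k=0}^n\hat\theta(pq^k)\quad(q\nmid p,\ n\geq0).
\]
These numbers vanish for $|p|q^n>\deg\theta$, so they define a trigonometric
polynomial $\psi_0$. Comparison of coefficients gives
$\psi_0(t)-\psi_0(qt)=\theta(t)-\hat\theta(0)$, which proves the ``if'' part.

Now let $\psi$ be a measurable solution. Then $u=\psi-\psi_0$ solves
\eqref{eq:ce} with the constant right-hand side $\hat\theta(0)$, so
$\Delta_nu=0$ a.e.\ for all $n$ by \eqref{eq:incr}. The same is true of the
bounded function $v=u/(1+|u|)$. Hence $\hat v(\nu)=0$ unless $\nu$ is divisible
by every $q^n$, i.e.\ unless $\nu=0$. Thus $v$ is constant a.e., and so is $u$.
It follows that $\hat\theta(0)=0$ and $\psi=\psi_0+\mathrm{const}$ a.e.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ciesielski}
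Z.~Ciesielski, \emph{On the functional equation $f(t)=g(t)-g(2t)$},
Proc. Amer. Math. Soc. \textbf{13} (1962), 388--393.

\bibitem{fortet}
R.~Fortet, \emph{Sur une suite \'egalement r\'epartie},
Studia Math. \textbf{9} (1940), 54--70.

\bibitem{fukuyama}
K.~Fukuyama, \emph{On a gap series of Mark Kac},
Colloq. Math. \textbf{81} (1999), 157--160.

\bibitem{gouezel}
S.~Gou\"ezel, \emph{Regularity of coboundaries for non uniformly expanding
Markov maps}, arXiv:math/0502458 (2005).

\bibitem{hardy}
G.~H. Hardy, \emph{Divergent series}, Clarendon Press, Oxford, 1949.

\bibitem{kac}
M.~Kac, \emph{On the distribution of values of sums of the type
$\sum f(2^kt)$}, Ann. of Math. (2) \textbf{47} (1946), 33--49.

\bibitem{kolmogorov}
A.~N. Kolmogorov, \emph{Sur la possibilit\'e de la d\'efinition g\'en\'erale de
la d\'eriv\'ee, de l'int\'egrale et de la sommation des s\'eries divergentes},
C. R. Acad. Sci. Paris \textbf{180} (1925), 362--364.

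\bibitem{livsic}
A.~N. Liv\v sic, \emph{Cohomology of dynamical systems},
Math. USSR Izv. \textbf{6} (1972), 1278--1301.

\bibitem{lyubich08}
Yu.~I. Lyubich, \emph{Axiomatic theory of divergent series and cohomological
equations}, Fund. Math. \textbf{198} (2008), 263--282; arXiv:0705.1578.

\bibitem{lyubich17}
Yu.~I. Lyubich, \emph{The cohomological equations in nonsmooth categories},
Banach Center Publ. \textbf{112} (2017); arXiv:1211.0229.

\bibitem{morris}
I.~D. Morris, \emph{General real measurable Liv\v sic regularity via transfer
operators}, arXiv:2503.16088 (2025).

\bibitem{rochberg}
R.~Rochberg, \emph{The equation $(I-S)g=f$ for shift operators in Hilbert
space}, Proc. Amer. Math. Soc. \textbf{19} (1968), 123--129.

\bibitem{zygmund}
A.~Zygmund, \emph{Trigonometric series}, vol.~1, Cambridge Univ. Press, 1959.

\end{thebibliography}

\end{document}
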